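\documentclass[11pt]{amsart}

\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Bop}{\mathcal B}
\newcommand{\Kop}{\mathcal K}
\newcommand{\Top}{\mathcal T}
\newcommand{\Sone}{\mathcal S_1}
\newcommand{\G}{\mathcal G}
\newcommand{\bk}{\mathbf k}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title[Lebesgue constants for Berezin approximation]
{The Lebesgue Constants of Su\'arez's Berezin Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 47B35; Secondary 32A36, 47A30, 47B10}
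\keywords{Bergman space, Berezin transform, Toeplitz algebra, Lebesgue constant,
Hankel operator, trace class}

\begin{document}

\begin{abstract}
Let $Q_m(S)=T_{B_m(S)}$, where $B_m$ is Su\'arez's $m$th Berezin transform.
Mitkovski and Ouyang showed that these maps are not uniformly bounded on the
Bergman space of the disc. We find their exact growth. On every standard
weighted Bergman space of the unit ball of $\C^n$,
\[
   \|Q_m\|=\kappa_n\log m+O(1),
\]
where $\kappa_n$ is explicit and does not depend on the weight. For the disc,
$\kappa_1=\Gamma(1/4)^2/(\sqrt2\,\pi^{5/2})$.

It follows that $\|Q_m(S)\|=o(\log m)$ on the Toeplitz algebra, and that every
rate $o(\log m)$ is exceeded, for all $m$ at once, by some compact operator.
We also prove an analogue of Fej\'er's theorem: suitable logarithmic means of
$Q_m(S)$ converge to $S$ in norm exactly when $S$ is in the Toeplitz algebra.
\end{abstract}

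\maketitle

\section{Introduction}

Fix $n\geq1$ and $\nu>n$. On the unit ball of $\C^n$ put
\[
 \rho(z,w)=1-\langle z,w\rangle,\qquad
 d\lambda(z)=\frac{dV(z)}{\pi^n\rho(z,z)^{n+1}},\qquad
 c_\nu=\frac{\Gamma(\nu)}{\Gamma(\nu-n)},
\]
where $dV$ is Lebesgue measure. Let $A^2_\nu$ be the space of holomorphic
functions in $L^2(dA_\nu)$, where $dA_\nu=c_\nu\rho(z,z)^\nu d\lambda$. Its
reproducing kernel is $\rho^{-\nu}$, and $\nu=n+1$ is the unweighted case. We
write $\Bop$, $\Kop$, $\Sone$ for the bounded, compact and trace-class
operators on $A^2_\nu$, and $\Top$ for the $C^*$-algebra generated by the
Toeplitz operators $T_f$, $f\in L^\infty$. For an integer $m\geq0$ let
$N=\nu+m$, and let $\Phi_{m,z}$ be the finite-rank operator with kernel
\begin{equation}\label{eq:Phi}
 \Phi_{m,z}(v,w)=\frac{c_N}{c_\nu}\,
 \frac{\rho(z,z)^N\rho(v,w)^m}{\rho(v,z)^N\rho(z,w)^N}.
\end{equation}
The $m$th Berezin transform \cite{Suarez2004,BHV} is
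$B_m(S)(z)=\Tr(S\Phi_{m,z})$. We set $Q_m(S)=T_{B_m(S)}$ and denote by
$\|Q_m\|$ the norm of $Q_m:\Bop\to\Bop$.

For $n=1$ and $\nu=2$, Su\'arez \cite{Suarez2005} asked whether $Q_m(S)\to S$
in norm for all $S\in\Top$. This holds for Toeplitz operators and for radial
elements of $\Top$. Further positive results, also on the ball and on bounded
symmetric domains, are in \cite{BHV,DDMO,DDO}. Mitkovski and Ouyang \cite{MO}
answered the question in the negative by producing a compact $S$ with
$\sup_m\|Q_m(S)\|=\infty$. Their theorem concerns the unweighted disc. It gives
divergence along a subsequence, with no rate in $m$ and no upper bound, and we
know of no later quantitative result.

We determine $\|Q_m\|$ up to a bounded error, in all dimensions and for all
weights. Let $d_j$ be the dimension of the space of homogeneous polynomials of
degree $j$ in $n-1$ variables; for $n=1$ this means $d_0=1$ and $d_j=0$ for
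$j\geq1$. With $(z)_n=z(z+1)\cdots(z+n-1)$, define
\[
 \beta_j(\tau)=\left|\frac{\Gamma(n-2i\tau)}{\Gamma(i\tau)\,(j+i\tau)_n}\right|,
 \qquad
 \kappa_n=\frac1\pi\sum_{j\geq0}d_j\int_\R\beta_j(\tau)\,d\tau .
\]
Stirling's formula gives $\beta_j(\tau)\lesssim(j+1)^{-n}e^{-|\tau|}$. Since
$d_j\lesssim(j+1)^{n-2}$, we have $0<\kappa_n<\infty$.

\begin{theorem}[Main theorem]\label{thm:main}
For every $n\geq1$ and $\nu>n$,
\[
   \|Q_m\|=\kappa_n\log m+O(1)\qquad(m\to\infty).
\]
The norm is the same on $\Bop$, $\Kop$ and $\Sone$. For the disc,
\[
 \kappa_1=\frac1\pi\int_\R\frac{d\tau}{\sqrt{\cosh\pi\tau}}
 =\frac{\Gamma(1/4)^2}{\sqrt2\,\pi^{5/2}}=0.5313\ldots
\]
\end{theorem}

This parallels the formula $4\pi^{-2}\log m+O(1)$ for the Lebesgue constants of
Fourier series. It also settles how badly a single operator can behave.

\begin{corollary}\label{cor:rate}
\textup{(i)} For every sequence of positive numbers $\eta_m\to0$ there is
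$S\in\Kop$ such that $\|Q_m(S)\|\geq\eta_m\log m$ for all $m\geq2$. In
particular, $\|Q_m(S)-S\|$ can tend to infinity along the full sequence.

\textup{(ii)} For every $S\in\Top$, and so for every $S\in\Kop$, one has
$\|Q_m(S)\|=o(\log m)$.
\end{corollary}

The upper bound leads to a positive answer to Su\'arez's question after
averaging. For $\tau>0$ put
\[
 w_m(\tau)=\frac{\Gamma(\nu+\tau)\Gamma(\nu-n+\tau)}
                {\Gamma(\nu)\Gamma(\nu-n)\Gamma(\tau)}\cdot
           \frac{\Gamma(\nu+m)\Gamma(\nu-n+m)}{m!\,\Gamma(2\nu-n+\tau+m)} .
\]
These numbers are positive, have sum $1$, and are of order $m^{-1-\tau}$ for
fixed $\tau$.

\begin{theorem}\label{thm:fejer}
The series $R_\tau=\sum_{m\geq0}w_m(\tau)Q_m$ converges in norm to a unital
completely positive map on $\Bop$. An operator $S\in\Bop$ belongs to $\Top$ if
and only if $\|R_\tau(S)-S\|\to0$ as $\tau\to0$.
\end{theorem}

Theorem~\ref{thm:fejer} contains the density of Toeplitz operators in $\Top$,
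which is due to Xia \cite{Xia}; see \cite{Dewage} for weighted spaces. What it
adds is an explicit contractive scheme made from Su\'arez's approximants.

The logarithm is the length of the antidiagonal of a Hankel operator. The link
between $Q_m$ and trace norms of Hankel matrices was found in \cite{MO}, where
it appears in a limit of finite sections. Here we keep $m$ fixed and work with
an exact kernel. We pass to an amenable group of affine automorphisms, as
Cowling and Haagerup \cite{CH} did to compute completely bounded multiplier
norms; compare also the Hankel formula for radial Schur multipliers on trees
in \cite{HSS}.

Section~\ref{sec:kernel} computes the kernel, and Section~\ref{sec:hankel}
finds its trace norm. Section~\ref{sec:transfer} shows that this trace norm
equals $\|Q_m\|$ up to $O(1)$. There, random phases play the role of the chirps
of \cite{MO}. Section~\ref{sec:means} treats the means $R_\tau$. Throughout,
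$d=n-1$, $\|\cdot\|_p$ is the Schatten norm when applied to operators, and
$(f_1\otimes f_2)f=\langle f,f_2\rangle f_1$. Implicit constants depend only on
$n$ and $\nu$ unless we say otherwise.

\section{The exact kernel on a half-space}\label{sec:kernel}

Let $U_z$ be the unitary on $A^2_\nu$ induced by the involutive automorphism
exchanging $0$ and $z$. Then $\Phi_{m,z}=U_z\Phi_{m,0}U_z^*$, and $\Phi_{m,0}$
is a linear combination of the projections onto the homogeneous polynomials of
degrees $0,\dots,m$. Hence $Q_m$ commutes with the action of automorphisms,
and $B_m:\Sone\to L^1(\lambda)$ is bounded by the Schur orthogonality
relations. Put
\[
 \delta(z,w)=\frac{\rho(z,z)\rho(w,w)}{|\rho(z,w)|^2},\qquad
 \mathsf B_\alpha f(z)=c_\alpha\int\delta(z,w)^\alpha f(w)\,d\lambda(w)
 \quad(\alpha>n).
\]
Evaluating \eqref{eq:Phi} on the diagonal gives
\begin{equation}\label{eq:Toeplitz}
 Q_m(T_f)=T_{\mathsf B_Nf},\qquad\text{so that}\qquad Q_m(I)=I,\quad
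 \|Q_m(T_f)\|\leq\|f\|_\infty .
\end{equation}
The next identity is used in \cite{MO} for the disc.

\begin{lemma}\label{lem:transpose}
If $S\in\Bop$ and $A\in\Sone$, then $\Tr(Q_m(S)A)=\Tr(SQ_m(A))$. Consequently
$Q_m$ is weak$^*$ continuous and has the same norm on $\Bop$, $\Kop$ and
$\Sone$.
\end{lemma}

\begin{proof}
Since $T_f=c_\nu\int f(z)\Phi_{0,z}\,d\lambda(z)$, the map $Q_m$ is bounded on
$\Sone$, and
\begin{equation}\label{eq:pairing}
 \Tr(Q_m(S)A)=c_\nu\int\Tr(S\Phi_{m,z})\Tr(A\Phi_{0,z})\,d\lambda(z).
\end{equation}
For $S=\Phi_{0,v}$ and $A=\Phi_{0,w}$ this equals
$c_N\int\delta(v,z)^N\delta(z,w)^\nu d\lambda(z)$. The latter is symmetric in
$v,w$, because an automorphism exchanges the two points. The $\Phi_{0,v}$ span
a dense subspace of $\Sone$, and \eqref{eq:pairing} is weak$^*$ continuous in
$S$. This proves the identity, and the rest follows by duality.
\end{proof}

We now realize the ball as a tube. For $z=(z_0,z')\in\C\times\C^d$ let
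\[
 \tilde\rho(z,w)=z_0+\overline w_0-\tfrac12(z'+\overline{w'})\cdot(z'+\overline{w'}),
 \qquad J(z)=1+z_0-\tfrac12z'\cdot z',
\]
where the dot is bilinear. The map $C(z)=(J(z)-2,\sqrt2z')/J(z)$ takes
$\{\tilde\rho(z,z)>0\}$ onto the ball, and
$\rho(Cz,Cw)=2\tilde\rho(z,w)/(J(z)\overline{J(w)})$. Up to unitary
equivalence, we may therefore use $\tilde\rho$ in place of $\rho$ in all
definitions.

Let $\Lambda=(0,\infty)\times\R^d$, with points $X=(\xi,\sigma)$, and put
\[
 p_\xi(\sigma)=(2\pi\xi)^{-d/2}e^{-|\sigma|^2/2\xi},\qquad
 W_\alpha(X)=\xi^{\alpha-1}p_\xi(\sigma)/\Gamma(\alpha).
\]
Gaussian and gamma integrals give, for $\alpha>n$,
\begin{equation}\label{eq:laplace}
\begin{gathered}
 \tilde\rho(z,w)^{-\alpha}=\int_\Lambda e^{-X\cdot(z+\overline w)}W_\alpha(X)\,dX,\\
 2^nc_\alpha\int\tilde\rho(r,r)^{\alpha-n-1}e^{-2X\cdot r}\,dr=\frac1{W_\alpha(X)},
\end{gathered}
\end{equation}
where $r$ runs over the real points of the tube. By the first identity,
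$f\mapsto\int f(X)W_\nu(X)^{1/2}e^{-X\cdot z}dX$ is unitary from $L^2(\Lambda)$
onto $A^2_\nu$. Through Section~\ref{sec:transfer}, kernels refer to this
model, and functions on $\Lambda$ are extended by zero to $\R^n$.

Let $e=(1,0)$, and let $\G$ be the group of linear maps
\[
 g(\xi,\sigma)=(u\xi,\sqrt u\,\sigma+\xi u'),\qquad U=(u,u')=ge\in\Lambda .
\]
Put $dg=(\det g)^{-1}dU=u^{-1-d/2}dU$ and $d\mu=\xi^{-n}dX$, and write
$\phi^g=\phi\circ g^{-1}$. A change of variables shows that
\begin{equation}\label{eq:haar}
 \int_\G\phi^g(X)\,dg=\int\phi\,d\mu\quad(X\in\Lambda),\qquad
 \int\phi^g\,d\mu=u^{-d/2}\int\phi\,d\mu .
\end{equation}
Let $\mathsf T_U$ be translation by $U$ on $L^2(\R^n)$. For a pair
$\bk=(k^+,k^-)$ of kernels on $\Lambda$, define
\[
 \Psi_\bk(S)=\sum_\pm\int_\G
 \mathsf T_{\pm ge}\big[k^\pm(g^{-1}X,g^{-1}Y)\,S(X,Y)\big]\mathsf T_{\pm ge}^*\,dg,
\]
where the bracket denotes the operator with the indicated kernel.

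\begin{lemma}\label{lem:covariant}
For $X,Y,X+U,Y+U\in\Lambda$ and $Z=(s,\varsigma)\in\R\times\R^d$, let
\begin{align*}
 \Theta(X,Y;U)={}&\frac{c_N}{c_{N+\nu}}
 \left(\frac{W_\nu(X+U)W_\nu(Y+U)}{W_\nu(X)W_\nu(Y)}\right)^{1/2}\\
 &\times\big(\partial_s-\tfrac12\Delta_\varsigma\big)^m
 \frac{W_N(X+Z)W_N(Y+Z)}{W_{N+\nu}(X+Y+U+Z)}\bigg|_{Z=0}.
\end{align*}
Put $k(X,Y)=\Theta(X,Y;e)$ on $\Lambda\times\Lambda$, and $k=0$ elsewhere.
Then $Q_m=\Psi_\bk$ on kernels in $C_c^\infty(\Lambda\times\Lambda)$, where
\[
 k^+(X,Y)=k(X,Y),\qquad k^-(X,Y)=k(X-e,Y-e).
\]
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the operator $\partial_s-\frac12\Delta_\varsigma$ acting
along the translations $(X,Y)\mapsto(X+Z,Y+Z)$. Under the Laplace transform
with kernel $e^{-X\cdot v-Y\cdot\overline w}$, it becomes multiplication by
$\tilde\rho(v,w)$. By \eqref{eq:Phi} and \eqref{eq:laplace}, the kernel of
$\Phi_{m,z}$ on $\Lambda\times\Lambda$ is thus
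\[
 \frac{c_N}{c_\nu}\,\frac{\tilde\rho(z,z)^N}{(W_\nu(X)W_\nu(Y))^{1/2}}\,
 \mathcal L^m\big[W_N(X)W_N(Y)e^{-X\cdot\overline z-Y\cdot z}\big].
\]
Insert this into \eqref{eq:pairing} with $S,A\in C_c^\infty(\Lambda\times\Lambda)$,
and move $\mathcal L^m$ onto the factor containing $S$. Integrate in
$\operatorname{Im}z$ by Plancherel's theorem, and then in $\Re z$ by
\eqref{eq:laplace} with $\alpha=N+\nu$. Moving $\mathcal L^m$ back gives
\begin{equation}\label{eq:triple}
 \Tr(Q_m(S)A)=\iiint\Theta(X,Y;U)S(X,Y)A(Y+U,X+U)\,dX\,dY\,dU .
\end{equation}

For $g\in\G$, the quotient $W_\nu(gX)/W_\nu(X)$ is a constant times the
exponential of a linear function. Hence the unitary
$f\mapsto(\det g)^{-1/2}f^g$ is induced by an affine automorphism of the tube,
and therefore
\[
 \Theta(gX,gY;gU)=(\det g)^{-1}\Theta(X,Y;U).
\]
Since $\Theta$ is symmetric in $X,Y$, Lemma~\ref{lem:transpose} gives
$\Theta(X,Y;-e)=\Theta(X-e,Y-e;e)$. Now substitute $U=\pm ge$ in
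\eqref{eq:triple}.
\end{proof}

Next we diagonalize $k$ in the variable $\sigma$. For $x,y>0$ put
\[
 M=(x+1)(y+1),\quad q=\sqrt{xy/M},\quad P=qM,\quad D=2xy+x+y-2P .
\]
Note that $D=\sinh^2(\operatorname{arsinh}\sqrt x-\operatorname{arsinh}\sqrt y)$.
Using principal branches, define
\[
 \gamma(\zeta)=\frac{\sqrt{1+4\zeta}-1}2,\qquad
 \omega_j(\zeta)=\frac{\gamma^j}{(1+\gamma)^{j+n-1}(1+2\gamma)},
\]
and
\begin{equation}\label{eq:Omega}
 \Omega_j(t)=\frac{q^{\nu-1}\,\omega_j(\zeta)}
 {(1+Dt)^{\nu}\,(1+(1-q)\gamma(\zeta))^{2\nu-n-1}},
 \qquad \zeta=\frac{Pt}{1+Dt}.
\end{equation}
Finally, set
\[
 C_m=\frac{\Gamma(N+\nu-n)}{\Gamma(N)\Gamma(N-n)},\qquad
 k_j(x,y)=(-1)^mC_m\,\Omega_j^{(m)}(1).
\]
We have $C_m\Gamma(m)=1+O(1/m)$. Let $\Pi_j$ be the projection of $L^2(\R^d)$
onto the span of the Hermite functions of degree $j$. It has rank $d_j$.

\begin{lemma}\label{lem:hermite}
As operators on $L^2(\Lambda,\mu)$, the kernels $k^\pm$ are unitarily
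equivalent, apart from a zero summand, to $\bigoplus_jK_j^\pm\otimes\Pi_j$ on
$L^2(\R)\otimes L^2(\R^d)$. Here
\[
 K_j^+(a,a')=q^{-d}k_j(x,y),\qquad K_j^-(a,a')=q\,k_j(x,y),
 \qquad x=e^a,\ y=e^{a'}.
\]
The equivalence is a change of variables in which $\xi=x$ for $k^+$ and
$\xi=x+1$ for $k^-$.
\end{lemma}

\begin{proof}
Write $X=(x,\sigma)$ and $Y=(y,\sigma')$, with $\sigma=\sqrt{2x(x+1)}\,\theta$
and $\sigma'=\sqrt{2y(y+1)}\,\theta'$. For the function $G(s,\varsigma)$
differentiated in Lemma~\ref{lem:covariant}, the heat equation gives
\[
 (\partial_s-\tfrac12\Delta_\varsigma)^mG(0,0)
 =\partial_s^m\big|_{s=0^-}\int p_{-s}(\varsigma)G(s,\varsigma)\,d\varsigma .
\]
Put
\[
 (s_1,s_2,s_3,s_4)=(-s,\,x+s,\,y+s,\,-x-y-1-s),\qquad r=(xy-s)/P,
\]
and $E=\sum_i1/s_i$. Direct expansion shows that
\begin{equation}\label{eq:algebra}
\begin{aligned}
 s_2s_3-s_1s_4&=Pr, & s_1s_2s_3s_4E&=-P^2(1-r^2),\\
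 s_2s_3&=P^2(1-r)^2-DPr, & |s_4|&=M(1-qr).
\end{aligned}
\end{equation}
The Gaussian exponent of the integrand is
$-\frac12\sum_i|\varsigma+\sigma_i|^2/s_i$, with
$(\sigma_i)=(0,\sigma,\sigma',\sigma+\sigma')$. By Lagrange's identity and
\eqref{eq:algebra}, the minimum of this sum over $\varsigma$ is
\begin{align*}
 \frac1E\sum_{i<l}\frac{|\sigma_i-\sigma_l|^2}{s_is_l}
 &=\frac{y(y+1)|\sigma|^2+x(x+1)|\sigma'|^2-2Pr\,\sigma\cdot\sigma'}{P^2(1-r^2)}\\
 &=\frac{2|\theta|^2+2|\theta'|^2-4r\,\theta\cdot\theta'}{1-r^2}.
\end{align*}
The Gaussian normalizations contribute $(s_4^2/(2\pi P^2(1-r^2)))^{d/2}$. The
square root in $\Theta$ equals $q^{1-\nu+d/2}e^{(|\theta|^2+|\theta'|^2)/2}$,
and the unitary change from $\sigma$ to $\theta$ contributes $(2P)^{d/2}$.
Mehler's formula
\[
 \sum_jr^j\Pi_j(\theta,\theta')=\frac1{(\pi(1-r^2))^{d/2}}
 \exp\Big(-\frac{(1+r^2)(|\theta|^2+|\theta'|^2)-4r\,\theta\cdot\theta'}{2(1-r^2)}\Big)
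\]
now shows that, on $L^2(dx\,d\theta)$, the coefficient of $\Pi_j$ in $k$ is
\begin{equation}\label{eq:sderivative}
 C_mq^{1-\nu}M^{-d/2}\,\partial_s^m\big|_{s=0}
 \big[(s_2s_3)^{N-1}|s_4|^{n-N-\nu}r^j\big].
\end{equation}
Here $|s_4|$ stands for the analytic function $x+y+1+s$.

Write the derivative as a residue at $s=0$ and substitute $t=Pr/(s_2s_3)$. By
\eqref{eq:algebra},
\[
 1-t=\frac{s|s_4|}{s_2s_3},\qquad
 \frac{dt}{ds}=-\frac{P^2(1-r^2)}{(s_2s_3)^2},\qquad
 s_2s_3=\frac{P^2(1-r)^2}{1+Dt}.
\]
So the derivative in \eqref{eq:sderivative} equals
\[
 (-1)^m\partial_t^m\big|_{t=1}
 \frac{(s_2s_3)^\nu r^j}{|s_4|^{2\nu-n-1}P^2(1-r^2)} .
\]
Moreover $r/(1-r)^2=\zeta$, that is, $r=\gamma/(1+\gamma)$. Substituting, we
find that \eqref{eq:sderivative} is $M^{d/2}k_j(x,y)$. It remains to account
for $\mu$ and to pass to the variable $a$. This multiplies the kernel by
$(xy)^{(1-n)/2}$ for $k^+$, and by $(xy)^{1/2}M^{-n/2}$ for $k^-$.
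\end{proof}

\section{A trace-norm asymptotic for the kernel}\label{sec:hankel}

For a pair $\bk$ of trace-class kernels on $L^2(\Lambda,\mu)$, put
$\|\bk\|_1=\|k^+\|_1+\|k^-\|_1$. Given Schmidt decompositions
$k^\pm=\sum_{i\in I^\pm}\lambda_i\,\phi_i\otimes\psi_i$ with $\lambda_i>0$,
let $I$ be the disjoint union of $I^+$ and $I^-$, and put
\[
 \Xi=\sum_{i\in I}\sqrt{\lambda_i}\int(|\phi_i|^2+|\psi_i|^2)\,\xi^{-n/2}\,d\mu .
\]
This quantity will control the loss in the lower bound.

\begin{theorem}\label{thm:hankel}
Let $m\geq2$, and let $\bk$ be the pair in Lemma~\ref{lem:covariant}. There is
a trace-class pair $\tilde\bk$ such that
\[
 \|\bk-\tilde\bk\|_1\lesssim1,\qquad \|\tilde\bk\|_1=\kappa_n\log m+O(1).
\]
It has Schmidt decompositions whose vectors are supported in $\{\xi\geq2\}$ and
for which $\Xi\lesssim1$.
\end{theorem}

We compare $k_j(x,y)$ with a function of the product $xy$. Put
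\[
 h_j(\zeta)=(-1)^mC_m\zeta^m\omega_j^{(m)}(\zeta),\qquad b_j=(j+1)^{1/2-n},
 \qquad\partial=x\,\partial_x .
\]

\begin{lemma}\label{lem:pointwise}
Uniformly in $m\geq2$ and $j\geq0$,
\begin{align}
 |k_j|+|\partial k_j|&\lesssim b_j\,q^{\nu-1}e^{-|\log(M/m)|/4}
   &&(x,y>0),\label{eq:kbound}\\
 |h_j(\zeta)|+|\zeta h_j'(\zeta)|&\lesssim b_j\,e^{-|\log(\zeta/m)|/4}
   &&(\zeta>0),\label{eq:hbound}\\
 |k_j(x,y)-h_j(xy)|&\lesssim b_j\min(x,y)^{-1/4}
   &&(x,y\geq1).\label{eq:compare}
\end{align}
\end{lemma}

\begin{proof}
On $\{|\arg\zeta|\leq11\pi/12\}\cup\{|\zeta|\leq1/5\}$, each of $|1+2\gamma|$,
$\Re(1+2\gamma)$ and $|1+\gamma|$ is comparable to $(1+|\zeta|)^{1/2}$. Since
$1-|\gamma/(1+\gamma)|^2=\Re(1+2\gamma)/|1+\gamma|^2$, we get
\[
 |\omega_j(\zeta)|\lesssim(1+|\zeta|)^{-n/2}\exp\big(-cj(1+|\zeta|)^{-1/2}\big)
 \lesssim b_j(1+|\zeta|)^{-1/4}.
\]
Cauchy's estimates then give
\begin{equation}\label{eq:omegabound}
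 |\omega_j^{(l)}(\zeta)|\lesssim_l b_j(1+|\zeta|)^{-1/4-l}
 \quad\text{if }|\arg\zeta|\leq5\pi/6\text{ or }|\zeta|\leq1/10 .
\end{equation}

Let $\mathcal D=\{|\arg t|\leq5\pi/6\}\cup\{|t|\leq1/(20M)\}$, and take
$t\in\mathcal D$. Since $D\leq2M$ and $P\leq M$, the point $\zeta=Pt/(1+Dt)$
lies in the region of \eqref{eq:omegabound}. Also
\[
 |1+Dt|\asymp1+D|t|,\qquad
 |1+(1-q)\gamma|\asymp1+(1-q)|1+2\gamma| .
\]
We have $|\partial P|\leq P$, $|\partial q|\leq q(1-q)$ and
$|\partial D|\leq D+\sqrt D$. Hence $\partial\log q$, $\partial\log(1+Dt)$,
$\partial\log\zeta$ and $\partial\log(1+(1-q)\gamma)$ are all
$O(1+|t|^{1/2})$. As $2\nu-n-1>0$, it follows from \eqref{eq:Omega} that
\begin{equation}\label{eq:Omegabound}
\begin{aligned}
 |\Omega_j|&\lesssim b_jq^{\nu-1}(1+(D+P)|t|)^{-1/4},\\
 |\Omega_j|+|\partial\Omega_j|&\lesssim b_jq^{\nu-1}(1+|t|)(1+M|t|)^{-1/4}.
\end{aligned}
\end{equation}
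In the second line we used $1+D+2P\geq M$.

For $0\leq\eta\leq1/(100M)$, the contour $t=-\eta+\varrho e^{\pm3\pi i/4}$,
$\varrho\geq0$, and the region to its right lie in $\mathcal D$. On this
contour $|1-t|\geq1+\eta+\varrho/2$. Cauchy's formula gives
\begin{equation}\label{eq:cauchy}
 k_j=-\frac{C_m\,m!}{2\pi i}\int\frac{\Omega_j(t)\,dt}{(1-t)^{m+1}},
 \qquad C_m\,m!\asymp m,
\end{equation}
and the same formula holds for $\partial k_j$ with $\partial\Omega_j$. Taking
$\eta=0$ bounds both by a multiple of $b_jq^{\nu-1}(m/M)^{1/4}$. Taking
$\eta=1/(100M)$ bounds both by a multiple of
$b_jq^{\nu-1}(1+\eta)^{1-m}\lesssim b_jq^{\nu-1}M/m$. This proves
\eqref{eq:kbound}. The function $h_j(\zeta)$ is given by \eqref{eq:cauchy} with
$\omega_j(\zeta t)$ in place of $\Omega_j(t)$. The same argument, with $\eta=0$
and $\eta=1/(100\zeta)$, proves \eqref{eq:hbound}.

For \eqref{eq:compare}, let $x_*=\min(x,y)\geq1$. By \eqref{eq:cauchy} it is
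enough to prove that
\[
 |\Omega_j(t)-\omega_j(xyt)|\lesssim b_jx_*^{-1/4}
 \qquad(\arg t=\pm3\pi/4).
\]
If $xy|t|\geq x_*$, both terms obey this bound, by \eqref{eq:omegabound},
\eqref{eq:Omegabound} and $P\geq xy$. Suppose that $xy|t|<x_*$. Since
$D\leq xy/x_*^2$ and $1-q\leq2/x_*$, we have
\[
 D|t|\leq x_*^{-1},\qquad \zeta=xyt\,(1+O(x_*^{-1})),\qquad
 (1-q)|\gamma|\lesssim x_*^{-1/2}.
\]
The bound now follows from \eqref{eq:Omega} and \eqref{eq:omegabound} with
$l=0,1$.
\end{proof}

Pointwise bounds are converted to trace-norm bounds one square at a time.

\begin{lemma}\label{lem:block}
A $C^1$ kernel $F(a,a')$ on a unit square satisfies
\[
 \|F\|_1\lesssim(\sup|F|)^{1/2}(\sup|F|+\sup|\partial_aF|)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\mathbb E_l$ average in $a$ over $2^l$ equal subintervals. The kernel
$\mathbb E_0F$ has rank at most one. The kernel
$(\mathbb E_{l+1}-\mathbb E_l)F$ has rank at most $2^l$, and its
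Hilbert--Schmidt norm is at most $\min(\sup|F|,2^{-l}\sup|\partial_aF|)$.
Multiply by $2^{l/2}$ and sum over $l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hankel}]
Put $L=\log m$ and $H_j(a)=h_j(me^a)$. By \eqref{eq:hbound},
\begin{equation}\label{eq:Hbound}
 |H_j(a)|+|H_j'(a)|\lesssim b_je^{-|a|/4}.
\end{equation}

\emph{Step 1: reduction to a Hankel kernel.} Let
$F=K_j^\pm-\mathbf 1_{\{a,a'\geq0\}}H_j(a+a'-L)$, and consider the unit squares
with integer vertices. In the quadrant $a,a'\geq0$,
Lemma~\ref{lem:pointwise} gives
\[
 |F|\lesssim b_je^{-\min(a,a')/4},\qquad
 |F|+|\partial_aF|\lesssim b_je^{-|a+a'-L|/4}.
\]
In the other three quadrants it gives
\[
 |F|+|\partial_aF|\lesssim b_j\,e^{-(\nu-n)(a_-+a'_-)/2}\,e^{-|a_++a'_+-L|/4},
\]
where $a_\pm=\max(\pm a,0)$. Summing Lemma~\ref{lem:block} over all squares,
we obtain $\|F\|_1\lesssim b_j$, uniformly in $L$.

\emph{Step 2: periodization.} Put $\ell_j=\log(j+2)$ and $L_j=L-2\ell_j$. If
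$L_j<1$, let $\tilde K_j=0$. Otherwise let
\[
 \tilde K_j(a,a')=\sum_{l\in\Z}H_j(a+a'-L+lL_j)
 \qquad\text{on }[\ell_j,L-\ell_j]^2,
\]
and let $\tilde K_j=0$ elsewhere. By \eqref{eq:Hbound} and
Lemma~\ref{lem:block}, the terms with $l\neq0$ have total trace norm $O(b_j)$.
For the same reason, the part of the Hankel kernel of Step 1 outside the square
has trace norm $O(b_j\ell_j)$. If $L_j<1$, this bound holds for the whole
Hankel kernel. Thus
\begin{equation}\label{eq:Kerror}
 \|K_j^\pm-\tilde K_j\|_1\lesssim b_j\ell_j .
\end{equation}
Let $\widehat H_j(\tau)=\int H_j(a)e^{-i\tau a}da$. If $L_j\geq1$, then
\[
 \tilde K_j(a,a')=\frac1{L_j}\sum_{l\in\Z}\widehat H_j(2\pi l/L_j)\,
 e^{2\pi il(a+a'-L)/L_j}.
\]
So the singular values of $\tilde K_j$ are $|\widehat H_j(2\pi l/L_j)|$, and
its Schmidt vectors have modulus $L_j^{-1/2}$ on $[\ell_j,L-\ell_j]$.

\emph{Step 3: the symbol.} For $0<\Re z<1/4$, integrate by parts $m$ times and
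substitute $\zeta=\gamma(1+\gamma)$. This gives
\[
 \int_0^\infty h_j(\zeta)\zeta^{z-1}d\zeta
 =C_m(z)_m\int_0^\infty\frac{\gamma^{j+z-1}\,d\gamma}{(1+\gamma)^{j+n-z}}
 =C_m(z)_m\frac{\Gamma(j+z)\Gamma(n-2z)}{\Gamma(j+n-z)} .
\]
Letting $\Re z\to0$, we get
$|\widehat H_j(\tau)|=C_m|\Gamma(m+i\tau)|\,\beta_j(\tau)$. The product formula
for $\Gamma$ shows that $1-\tau^2/m\leq|\Gamma(m+i\tau)|/\Gamma(m)\leq1$.
Therefore
\begin{equation}\label{eq:symbol}
 |\widehat H_j(\tau)|\lesssim(j+1)^{-n}e^{-|\tau|},\qquad
 \int|\widehat H_j|=\int\beta_j+O(b_j/m).
\end{equation}
By \eqref{eq:Hbound} and Plancherel's theorem, $|\widehat H_j|$ has total
variation $O(b_j)$. Comparing the sum of the singular values with an integral
gives
\begin{equation}\label{eq:Knorm}
 \|\tilde K_j\|_1=\frac L{2\pi}\int\beta_j+O(b_j\ell_j).
\end{equation}
This is also true when $L_j<1$, since then $L\lesssim\ell_j$.

\emph{Step 4: summation in $j$.} Let $\tilde k^\pm$ correspond to
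$\bigoplus_j\tilde K_j\otimes\Pi_j$ under Lemma~\ref{lem:hermite}. Since
$\sum_jd_jb_j\ell_j<\infty$, the two trace-norm assertions follow from
\eqref{eq:Kerror} and \eqref{eq:Knorm}. The Schmidt vectors of the $j$th
summand are supported where $\xi\geq e^a\geq j+2$. By \eqref{eq:symbol},
\[
 \Xi\lesssim\sum_{j:\,L_j\geq1}\frac{d_j}{L_j}
 \sum_l|\widehat H_j(2\pi l/L_j)|^{1/2}\int_{\ell_j}^\infty e^{-na/2}da
 \lesssim\sum_jd_j(j+1)^{-n}\lesssim1 .\qedhere
\]
\end{proof}

\section{From the kernel to the norm of $Q_m$}\label{sec:transfer}

In this section $\bk$ is any trace-class pair, and $\|\Psi_\bk\|$ is the norm
of $\Psi_\bk$ as a map from $\Sone(L^2(\Lambda))$ to $\Sone(L^2(\R^n))$. In
terms of Schmidt decompositions,
\begin{equation}\label{eq:kraus}
 \Psi_\bk(f_1\otimes f_2)=\sum_{i\in I}\lambda_i\int_\G
 \mathsf T_{\pm ge}(\phi_i^gf_1)\otimes\mathsf T_{\pm ge}(\psi_i^gf_2)\,dg .
\end{equation}
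Here and below, the sign is that of the set $I^\pm$ containing $i$.

\begin{proposition}\label{prop:upper}
$\|\Psi_\bk\|\leq\|\bk\|_1$.
\end{proposition}

\begin{proof}
By \eqref{eq:haar}, $\int_\G\|\phi_i^gf\|^2dg=\|f\|^2$, and likewise for
$\psi_i$. Apply the Cauchy--Schwarz inequality in \eqref{eq:kraus}.
\end{proof}

The reverse inequality holds up to an error controlled by $\Xi$. The idea is to
choose $f_1,f_2$ so that the vectors in \eqref{eq:kraus} are almost orthogonal.

\begin{proposition}\label{prop:lower}
If all $\phi_i,\psi_i$ are supported in $\{\xi\geq2\}$, then
\[
 \|\Psi_\bk\|\geq\|\bk\|_1-C\,\Xi^2,
\]
where $C$ depends only on $n$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:upper} and approximation, we may assume that $I$ is
finite and that $\phi_i,\psi_i\in C_c(\{\xi>2\})$. Write $T=\|\bk\|_1$. For
$R>0$ let
\begin{align*}
 B&=\{1\leq\xi\leq e^R,\ |\sigma|\leq R\xi\},\\
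 B'&=\{e^{-c}\leq\xi\leq e^{R+c},\ |\sigma|\leq(R+c)\xi\}.
\end{align*}
Choose $c$, independent of $R$, so that whenever $ge\in B$, the map $g$ sends
the supports of all $\phi_i,\psi_i$, and their translates by $\pm e$, into the
interior of $B'$. Note that $\mu(B')/\mu(B)\to1$ as $R\to\infty$. We fix $R$
for now. Terms $o(1)$ refer to $\epsilon\to0$ and are uniform in the phases
introduced next.

\emph{Step 1: test vectors.} Let $\chi\in L^2(\R^n)$ be a unit vector supported
in $\{|X|\leq\epsilon^2\}$. For unimodular numbers $z_X$ put
\[
 f_1=\sum_{X\in\epsilon\Z^n\cap B'}z_X\,\epsilon^{n/2}\xi^{-n/2}\,\mathsf T_X\chi .
\]
Define $f_2$ in the same way, with a second family of phases. Both vectors have
squared norm $\mu(B')+o(1)$. By \eqref{eq:haar},
\[
 \int_{ge\in B}\|\phi_i^gf_1\|^2dg=\int_{ge\in B}u^{-d/2}dg+o(1)=\mu(B)+o(1),
\]
and the integral over all of $\G$ is $\|f_1\|^2$. The same holds for $\psi_i$
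and $f_2$. Hence the part of \eqref{eq:kraus} with $ge\notin B$ has trace norm
at most $T(\mu(B')-\mu(B))+o(1)$.

\emph{Step 2: passage to matrices.} Identify $L^2(\R^n)$ with
$\ell^2(\epsilon\Z^n)\otimes L^2([-\epsilon/2,\epsilon/2]^n)$. Suppose that
$ge\in B$ lies in the cube centred at a lattice point $U=g_Ue$, at distance
more than $\epsilon^2$ from its boundary. The remaining $g$ with $ge\in B$ have
measure $o(1)$. By uniform continuity, $\mathsf T_{\pm ge}(\phi_i^gf_1)$ is
within $o(1)$ of the tensor product of the sequence
\[
 X\pm U\longmapsto z_X\epsilon^{n/2}\xi^{-n/2}\phi_i(g_U^{-1}X)
\]
with a translate of $\chi$. The same translate occurs for $f_2$. Take the
partial trace over the second factor, which does not increase the trace norm.
We obtain
\begin{equation}\label{eq:matrices}
 \|\Psi_\bk\|\,\mu(B')\geq\|V\widetilde V^*\|_1-T(\mu(B')-\mu(B))-o(1).
\end{equation}
Here $V$ has rows indexed by $\epsilon\Z^n$, columns indexed by
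$\alpha=(U,i)\in(\epsilon\Z^n\cap B)\times I$, and entries
\[
 V_{X\pm U,\alpha}=z_X\,\epsilon^n\big(\lambda_iu^{-1-d/2}\xi^{-n}\big)^{1/2}
 \phi_i(g_U^{-1}X).
\]
The matrix $\widetilde V$ is formed in the same way from $\psi_i$ and the
second family of phases.

\emph{Step 3: a fourth moment.} Let $G=V^*V$, and let $\varrho$ be the diagonal
matrix with entries $\varrho_\alpha=\epsilon^n\lambda_iu^{-n}$. Put
$A=T\mu(B)$, so that $\Tr\varrho=A+o(1)$. If $\alpha,\alpha'$ have the same
signed shift $\pm U$, then Riemann sums and \eqref{eq:haar} give
\[
 G_{\alpha\alpha'}=\sqrt{\varrho_\alpha\varrho_{\alpha'}}\,
 (\delta_{\alpha\alpha'}+o(1)).
\]
In particular $\|V\|_2^2=A+o(1)$. Now take the $z_X$ independent and uniformly
distributed on the circle. For a fixed $Z\neq0$, the variables
$\overline{z_X}z_{X+Z}$ are orthonormal. So if the signed shifts of
$\alpha,\alpha'$ differ, then
\[
 \mathbb E|G_{\alpha\alpha'}|^2=\sum_{X'}|V_{X'\alpha}|^2|V_{X'\alpha'}|^2 .
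\]
Since
$\|V\varrho^{-1/4}\|_4^4=\sum|G_{\alpha\alpha'}|^2(\varrho_\alpha\varrho_{\alpha'})^{-1/2}$,
it follows that
\[
 \mathbb E\|V\varrho^{-1/4}\|_4^4\leq A+o(1)
 +\sum_{X'}\Big(\sum_\alpha|V_{X'\alpha}|^2\varrho_\alpha^{-1/2}\Big)^2 .
\]
Only rows $X'=(\xi',\sigma')\in B'$ contribute. For such a row, the inner sum is
\[
 \epsilon^{n/2}\sum_i\sqrt{\lambda_i}\sum_U\epsilon^nu^{-1-d/2}\;
 u^{n/2}(u\xi_0)^{-n}|\phi_i(X_0)|^2,
\]
where $X_0=(\xi_0,\sigma_0)=g_U^{-1}X'\mp e$. On the support of $\phi_i$ we
have $\xi_0\geq2$. Hence $\xi'=u(\xi_0\pm1)\asymp u\xi_0$, and
$u^{n/2}(u\xi_0)^{-n}\lesssim(\xi'\xi_0)^{-n/2}$. Also, translation by $\pm e$
changes the density of $\mu$ there by a bounded factor. The sum over $U$ is a
Riemann sum for an integral against $dg$. By \eqref{eq:haar}, the inner sum is
therefore at most a constant times $\epsilon^{n/2}(\xi')^{-n/2}(\Xi+o(1))$.
Squaring and summing over $X'$, we see that some choice of phases gives
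\[
 \|V\varrho^{-1/4}\|_4^4\leq A+\Delta+o(1),\qquad \Delta=C\,\Xi^2\mu(B').
\]
Choose the phases of $\widetilde V$ so that it satisfies the same bound.

\emph{Step 4: conclusion.} The three-lines theorem for Schatten norms, applied
to $z\mapsto V\varrho^z$, gives
$\|V\|_2\leq\|V\varrho^{1/2}\|_1^{1/3}\|V\varrho^{-1/4}\|_4^{2/3}$. Thus
\[
 \|V\varrho^{1/2}\|_1\geq\frac{A^{3/2}}{(A+\Delta)^{1/2}}-o(1)
 \geq A-\frac\Delta2-o(1).
\]
Write $V\varrho^{1/2}=O|V\varrho^{1/2}|$, with $O$ an isometry into
$\ell^2(\epsilon\Z^n)$. Then
\[
 \|V-O\varrho^{1/2}\|_2^2=\|V\|_2^2+\Tr\varrho-2\|V\varrho^{1/2}\|_1
 \leq\Delta+o(1).
\]
In the same way we get an isometry $\widetilde O$ for $\widetilde V$. Choose a
unitary $\mathcal U$ with $\mathcal U\widetilde O=O$. Then
$\|V-\mathcal U\widetilde V\|_2^2\leq4\Delta+o(1)$, and so
\[
 \|V\widetilde V^*\|_1\geq\Re\Tr\big(V(\mathcal U\widetilde V)^*\big)
 \geq A-2\Delta-o(1).
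\]
Insert this into \eqref{eq:matrices} and divide by $\mu(B')$. Let
$\epsilon\to0$, and then let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\bk$ and $\tilde\bk$ be as in Theorem~\ref{thm:hankel}. By
Lemma~\ref{lem:covariant} and density, $Q_m=\Psi_\bk$ on $\Sone$. So
$\|Q_m\|=\|\Psi_\bk\|$ by Lemma~\ref{lem:transpose}.
Proposition~\ref{prop:upper}, applied to $\bk-\tilde\bk$, gives
$\|\Psi_\bk\|=\|\Psi_{\tilde\bk}\|+O(1)$. The two propositions, applied to
$\tilde\bk$, give
\[
 \|\Psi_{\tilde\bk}\|=\|\tilde\bk\|_1+O(1)=\kappa_n\log m+O(1).
\]
For $n=1$, the identity $|\Gamma(1+i\tau)|^2=\pi\tau/\sinh\pi\tau$ shows that
$\beta_0(\tau)=(\cosh\pi\tau)^{-1/2}$. The integral of this function is
$\pi^{-1}B(\frac14,\frac12)$, which gives the stated value of $\kappa_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}\textup{(i)}]
By Theorem~\ref{thm:main} and $Q_m(I)=I$, there is $c>0$ with
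$\|Q_m\|>c\log m$ for all $m\geq2$. Choose $S_m\in\Kop$ and $A_m\in\Sone$ with
$\|S_m\|=\|A_m\|_1=1$ and $|\Tr(S_mQ_m(A_m))|\geq c\log m$. Put
$\alpha_m=2\eta_m/c$.

Conjugate $S_m$ and $A_m$ by the same unitary $U_{z_m}$, keeping the notation.
This preserves the properties above. Since $U_z\to0$ weakly as $|z|\to1$, we
can choose the points $z_m$ inductively so that, for all $l\neq m$,
\[
 \|S_l^*S_m\|,\ \|S_lS_m^*\|\leq4^{-|l-m|},\qquad
 \alpha_l|\Tr(S_lQ_m(A_m))|\leq2^{-l}\eta_m\log m .
\]
By the Cotlar--Stein lemma,
$\|\sum_{m\in F}\alpha_mS_m\|\leq3\max_{m\in F}\alpha_m$ for every finite set
$F$. So $S=\sum_{m\geq2}\alpha_mS_m$ converges in norm and is compact. Finally,
\[
 \|Q_m(S)\|\geq|\Tr(SQ_m(A_m))|\geq2\eta_m\log m-\eta_m\log m .\qedhere
\]
\end{proof}

\section{Why logarithmic means converge}\label{sec:means}

We return to the ball, and let $P_\nu$ be the Bergman projection of
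$L^2(dA_\nu)$. We shall identify $R_\tau$ with a compressed Schur multiplier.
Completely positive maps obtained by multiplying kernels by powers of $\rho$
go back to R\u adulescu's work on Berezin quantization \cite{Radulescu}.

We use two classical facts. First, the operators $\mathsf B_\alpha$,
$\alpha>n$, act on $L^2(\lambda)$ as Helgason--Fourier multipliers with symbols
\begin{equation}\label{eq:berezin}
 \frac{\Gamma(\alpha-s)\Gamma(\alpha-n+s)}{\Gamma(\alpha)\Gamma(\alpha-n)},
 \qquad s\in\tfrac n2+i\R .
\end{equation}
This is Berezin's formula; see \cite{UU}. Second, for $\alpha>n$ the integral
operator with kernel $\delta^{\alpha/2}$ is bounded on $L^2(\lambda)$. This is
the Forelli--Rudin estimate; see \cite[Chapter~2]{Zhu}.

A trace-class operator with zero Berezin transform vanishes. Hence the
operators $T_f$ with $f\in C_c$ are norm dense in $\Kop$ and weak$^*$ dense in
$\Bop$. In particular, $\Kop\subset\Top$.

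\begin{proof}[Proof of Theorem~\ref{thm:fejer}]
By Theorem~\ref{thm:main}, $\sum_mw_m(\tau)\|Q_m\|<\infty$. So $R_\tau$ is
bounded and weak$^*$ continuous. Moreover, $R_\tau(S)$ is a norm limit of
Toeplitz operators for every $S\in\Bop$. This proves that $R_\tau(S)\to S$
forces $S\in\Top$.

Gauss's summation formula reads
\[
 \sum_{m\geq0}\frac{\Gamma(a+m)\Gamma(b+m)}{m!\,\Gamma(a+b+\tau+m)}
 =\frac{\Gamma(a)\Gamma(b)\Gamma(\tau)}{\Gamma(a+\tau)\Gamma(b+\tau)} .
\]
Take $a=\nu-s$ and $b=\nu-n+s$. The case $s=0$ gives $\sum_mw_m(\tau)=1$, so
$R_\tau(I)=I$. For $f\in C_c$, put
$\tilde f=\sum_mw_m(\tau)\mathsf B_{\nu+m}f$. Then
$R_\tau(T_f)=T_{\tilde f}$ by \eqref{eq:Toeplitz}, and
$\mathsf B_{\nu+\tau}\tilde f=\mathsf B_\nu f$ by \eqref{eq:berezin}.
Polarizing the last identity, we find that the kernel of $T_f$ satisfies
\begin{equation}\label{eq:polarized}
 \frac{T_f(z,w)}{\rho(z,w)^\tau}
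 =\int\frac{\tilde f(v)\,dA_{\nu+\tau}(v)}{\rho(z,v)^{\nu+\tau}\rho(v,w)^{\nu+\tau}} .
\end{equation}

The kernel $\delta^\tau$ is continuous, positive definite, and equal to $1$ on
the diagonal. Multiplication of kernels by it is therefore a weak$^*$
continuous, completely positive contraction $\mathcal M_\tau$ on
$\Bop(L^2(dA_\nu))$. We claim that
\begin{equation}\label{eq:schur}
 R_\tau(S)=\frac{c_{\nu+\tau}}{c_\nu}\,P_\nu\,\mathcal M_\tau(SP_\nu)\big|_{A^2_\nu}.
\end{equation}
By weak$^*$ density it is enough to take $S=T_f$ with $f\in C_c$. For
polynomials $f_1,f_2$, the corresponding matrix coefficient of the right side is
\[
 \frac{c_\nu}{c_{\nu+\tau}}\iint\frac{T_f(z,w)}{\rho(z,w)^\tau}\,
 \frac{f_1(w)\overline{f_2(z)}}{\rho(w,z)^\tau}\,
 dA_{\nu+\tau}(w)\,dA_{\nu+\tau}(z).
\]
Insert \eqref{eq:polarized}. The triple integral converges absolutely, by the
Forelli--Rudin estimate and $\delta\leq1$. The reproducing formula of
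$A^2_{\nu+\tau}$, used in $w$ and then in $z$, reduces it to
$\int\tilde ff_1\overline{f_2}\,dA_\nu$. This proves \eqref{eq:schur}. Thus
$R_\tau$ is completely positive, and being unital it is a contraction.

It remains to prove convergence on $\Top$. By contractivity, it suffices to
treat $S=T_{f_1}\cdots T_{f_l}$ with bounded symbols. Transfer $SP_\nu$ to
$L^2(\lambda)$. Its kernel is then dominated by a constant times the kernel of
the $(l+1)$st power of the operator with kernel $\delta^{\nu/2}$. Fix
$0<\varepsilon<(\nu-n)/2$. We have
\[
 0\leq1-\delta^\tau\leq\frac\tau\varepsilon\,\delta^{-\varepsilon},\qquad
 \delta(z,w)^{-1}\leq4\,\delta(z,v)^{-1}\delta(v,w)^{-1}.
\]
The second inequality holds because $\delta^{-1/2}$ is the hyperbolic cosine of
the invariant distance. So the kernel of $SP_\nu-\mathcal M_\tau(SP_\nu)$ is
dominated by $O_S(\tau)$ times the kernel of the $(l+1)$st power of the
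operator with kernel $\delta^{\nu/2-\varepsilon}$. That operator is bounded,
since $\nu-2\varepsilon>n$. As $c_{\nu+\tau}/c_\nu\to1$, formula
\eqref{eq:schur} gives $\|R_\tau(S)-S\|\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}\textup{(ii)}]
For $S\in\Top$ and $f\in L^\infty$, Theorem~\ref{thm:main} and
\eqref{eq:Toeplitz} give
\[
 \limsup_{m\to\infty}\frac{\|Q_m(S)\|}{\log m}\leq\kappa_n\|S-T_f\| .
\]
By Theorem~\ref{thm:fejer}, the right side can be made arbitrarily small.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHV}
W.~Bauer, C.~Herrera Ya\~nez, and N.~Vasilevski,
\emph{$(m,\lambda)$-Berezin transform and approximation of operators on weighted
Bergman spaces over the unit ball}, Oper. Theory Adv. Appl. \textbf{240} (2014),
45--68.

\bibitem{CH}
M.~Cowling and U.~Haagerup,
\emph{Completely bounded multipliers of the Fourier algebra of a simple Lie group
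of real rank one}, Invent. Math. \textbf{96} (1989), 507--549.

\bibitem{DDMO}
M.~Dawson, V.~Dewage, M.~Mitkovski, and G.~\'Olafsson,
\emph{Quantum harmonic analysis on the unweighted Bergman space of the unit ball},
arXiv:2410.23110.

\bibitem{DDO}
M.~Dawson, V.~Dewage, and G.~\'Olafsson,
\emph{Quantum harmonic analysis and the differential operators on weighted Bergman
spaces of bounded symmetric domains}, arXiv:2610.33428.

\bibitem{Dewage}
V.~Dewage,
\emph{Toeplitz algebra of bounded symmetric domains: a quantum harmonic analysis
approach via localization}, arXiv:2502.03625.

\bibitem{HSS}
U.~Haagerup, T.~Steenstrup, and R.~Szwarc,
\emph{Schur multipliers and spherical functions on homogeneous trees},
Internat. J. Math. \textbf{21} (2010), 1337--1382.

\bibitem{MO}
M.~Mitkovski and Y.~Ouyang,
\emph{A compact counterexample to Su\'arez's Berezin approximation question},
arXiv:2609.10846.

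\bibitem{Radulescu}
F.~R\u adulescu,
\emph{The $\Gamma$-equivariant form of the Berezin quantization of the upper half
plane}, Mem. Amer. Math. Soc. \textbf{133} (1998), no.~630.

\bibitem{Suarez2004}
D.~Su\'arez,
\emph{Approximation and symbolic calculus for Toeplitz algebras on the Bergman
space}, Rev. Mat. Iberoamericana \textbf{20} (2004), 563--610.

\bibitem{Suarez2005}
D.~Su\'arez,
\emph{Approximation and the $n$-Berezin transform of operators on the Bergman
space}, J. Reine Angew. Math. \textbf{581} (2005), 175--192.

\bibitem{UU}
A.~Unterberger and H.~Upmeier,
\emph{The Berezin transform and invariant differential operators},
Comm. Math. Phys. \textbf{164} (1994), 563--597.

\bibitem{Xia}
J.~Xia,
\emph{Localization and the Toeplitz algebra on the Bergman space},
J. Funct. Anal. \textbf{269} (2015), 781--814.

\bibitem{Zhu}
K.~Zhu,
\emph{Spaces of holomorphic functions in the unit ball},
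Grad. Texts in Math. 226, Springer, 2005.

\end{thebibliography}

\end{document}
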